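\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,eucal}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\mW}{\mathcal{W}}
\newcommand{\mH}{\mathcal{H}}
\newcommand{\mQ}{\mathcal{Q}}
\newcommand{\pp}{{\perp\!\perp}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title[Ealy's conjecture]{A short proof of Ealy's conjecture in all characteristics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Feng and Thas that a finite thick generalized quadrangle with a nontrivial central symmetry about every point is symplectic or Hermitian. We show by elementary arguments that such a quadrangle is half Moufang, so that the known list of finite Moufang quadrangles applies. The proof needs neither the Classification of Finite Simple Groups nor Ealy's theorem for the prime $2$, which it reproves.
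\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The classical generalized quadrangles and their duals are characterized, among the finite thick ones, by the Moufang condition. This follows from the work of Fong and Seitz \cite{FS} on split BN-pairs of rank $2$, as Tits \cite{Tits} observed. Another route is provided by Tits and Weiss \cite{TW}, and more geometric proofs are discussed in \cite[Chapter~9]{FGQ} and \cite{JAT}. Thas, Payne and Van Maldeghem \cite{TPVM} showed that it suffices to impose the condition on one of the two types of roots, and Tent \cite{Tent} extended this to infinite quadrangles. All these results assume that certain groups of automorphisms are as large as the geometry allows.

It is natural to ask what survives when the groups are only known to be nontrivial. Walker \cite{Walker} studied quadrangles having both central and axial symmetries. In his 1977 thesis, Ealy \cite{Ealy} determined the finite quadrangles with an involutory central symmetry about each point, using Aschbacher's classification of groups generated by odd transpositions \cite{Asch}. He conjectured that the same answer holds for odd primes. (Our account of the thesis follows \cite{FT}.) Feng and Thas \cite{FT} proved the conjecture, and then removed the prime from the hypothesis. Their two theorems are the following.

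\medskip
\noindent\texttt{First Main Result.}\quad
Suppose that a prime $r$ divides the order of the group of symmetries about $x$ for every point $x$ of a finite thick generalized quadrangle $\cS$. Then $\cS$ is isomorphic to $\mW(3,q)$, $\mH(3,q^2)$ or $\mH(4,q^2)$ for a power $q$ of $r$.

\medskip
\noindent\texttt{Second Main Result.}\quad
Suppose that a finite thick generalized quadrangle $\cS$ has a nontrivial symmetry about every point. Then $\cS$ is isomorphic to $\mW(3,q)$, $\mH(3,q^2)$ or $\mH(4,q^2)$ for a prime power $q$.

\medskip
The proof in \cite{FT}, which is the only one we know of, quotes Ealy's theorem for $r=2$. For odd $r$ it uses Walker's work to obtain an almost simple group, applies the Classification of Finite Simple Groups (CFSG), and runs through the maximal subgroups of the groups of Lie type, partly by computer. A separate geometric argument reduces the second result to the first.

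We prove the second result directly, and the first follows in three lines. No group has to be identified. Instead we construct root-elations as products of three symmetries with collinear centers. Only one deep theorem is quoted, namely the classification of finite half Moufang quadrangles (Theorem~\ref{thm_Moufang}), and it does not depend on CFSG. Everything leading up to the half Moufang condition is proved below from the axioms and elementary group theory.

Several ingredients come from earlier work. Lemma~\ref{lem_sym} is essentially contained in \cite[\S8.1]{FGQ}. The pigeonhole argument behind Proposition~\ref{prop_dich} and Lemma~\ref{lem_g} is adapted from the proof of \cite[Lemma~6.6]{FT}. The orbit count in Lemma~\ref{lem_prime}(b) is Gleason's \cite{Gleason}, and appears in this setting as \cite[Lemma~6.3]{FT}. The observation that conjugating by an automorphism which fixes $x$ linewise does not change the action on the lines through $x$ is used in \cite[Lemma~6.8]{FT}. The coset count in Lemma~\ref{lem_coset} is the standard one for fixed-point-free automorphisms \cite[\S10.1]{Gor}. Finally, multiplying commuting transvections to obtain further root elements is familiar from Timmesfeld's theory \cite{Tim}. There, two noncommuting root subgroups of the relevant kind are assumed to generate a rank one group; we do not need this.

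\medskip
{\bf The present paper}.\quad
Section~\ref{sec_not} collects the basic facts about symmetries and states the results that we quote. In Section~\ref{sec_outline} we reduce the half Moufang condition to a local property, which we call being balanced, and we split the problem into two cases. These are treated in Sections~\ref{sec_rich} and~\ref{sec_inv}. Both main results are deduced in Section~\ref{sec_end}.

\section{Notation and basic properties of symmetries}\label{sec_not}

Throughout, $\cS=(\cP,\cL)$ is a finite generalized quadrangle of order $(s,t)$ with $s,t\ge2$, and lines are regarded as sets of points. We write $a^\perp$ for the set of points collinear with $a$, including $a$ itself. For $A\subseteq\cP$ we put $A^\perp=\bigcap_{a\in A}a^\perp$. The \emph{pencil} of a point is the set of lines through it.

Let $a,b$ be noncollinear points. Then $\{a,b\}^\perp$ consists of $t+1$ pairwise noncollinear points, one on each line through $a$. Hence the \emph{hyperbolic line} $\{a,b\}^\pp$, which contains $a$ and $b$, also consists of pairwise noncollinear points. If $c,d$ are distinct points of it, then $\{c,d\}^\perp$ contains $\{a,b\}^\perp$ and has the same size. Therefore
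\begin{equation}\label{eq_hyp}
\{c,d\}^\perp=\{a,b\}^\perp\quad\text{and}\quad\{c,d\}^\pp=\{a,b\}^\pp .
\end{equation}

Let $G=\Aut(\cS)$. It acts on the right, and $[g,h]=g^{-1}g^h$. A \emph{symmetry} with \emph{center} $a$, or about $a$, is an element of $G$ fixing $a^\perp$ pointwise. All symmetries in this paper are about points. The symmetries about $a$ form a group $E(a)$, and $E(a)^g=E(a^g)$ for $g\in G$.

\begin{lemma}\label{lem_sym}
Let $\sigma$ be a nontrivial symmetry about $a$.
\begin{enumerate}
\item[(a)] If $p\notin a^\perp$, then $p$ and $p^\sigma$ are noncollinear and $a\in\{p,p^\sigma\}^\pp$. Thus $\sigma$ fixes only the points of $a^\perp$ and only the lines through $a$. In particular, its center is unique.
\item[(b)] Let $\theta\ne\sigma$ be a symmetry about $b$, and suppose that $p^\theta=p^\sigma\ne p$ for some point $p$. Then $a$ and $b$ are noncollinear, and $p\in\{a,b\}^\pp$.
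\item[(c)] If $b\in a^\perp\setminus\{a\}$, then $\la E(a),E(b)\ra=E(a)\times E(b)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Since $\sigma$ fixes $\{a,p\}^\perp$ pointwise, we have $p^\sigma\in\{a,p\}^\pp$. If $p^\sigma\ne p$, the first assertion follows from \eqref{eq_hyp}.

Suppose that $p^\sigma=p$. Any line $n$ through $p$ meets $a^\perp$, so it is fixed. Collinearity defines a bijection between $n$ and any line through $a$ which misses $n$, so $n$ is fixed pointwise. Hence $\sigma$ is also a symmetry about $p$. If $\sigma$ moves a point $w$, the first paragraph now gives $a,p\in\{w,w^\sigma\}^\pp$, so that $w\in\{a,p\}^\pp$. Therefore $\sigma$ moves at most one point of each line. It then fixes every line, and $\sigma=\id$: a contradiction.

Finally, a line not through $a$ contains a point $p\notin a^\perp$. It cannot contain $p^\sigma$, so it is not fixed.

(b) If $a=b$, then $\sigma\theta^{-1}$ is a nontrivial element of $E(a)$ fixing $p\notin a^\perp$, contrary to (a). So $a$ and $b$ are distinct points of $\{p,p^\sigma\}^\pp$, and \eqref{eq_hyp} applies.

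(c) Each of the two groups fixes the center of the other, so they normalize each other. They intersect trivially by (a).
\end{proof}

\subsection{Half Moufang quadrangles with a nontrivial symmetry}

For distinct points $x,y$ of a line $\ell$, let $U(x,y)$ be the group of automorphisms fixing every point of $\ell$, every line through $x$ and every line through $y$. Its elements are \emph{root-elations}. Consider the following condition.
\begin{enumerate}
\item[$(\widehat M)$] For all distinct collinear points $x,y$ and every line $m\ne xy$ through $x$, the group $U(x,y)$ is transitive on $m\setminus\{x\}$.
\end{enumerate}
The quadrangle is \emph{half Moufang} if it satisfies $(\widehat M)$ or its dual, and \emph{Moufang} if it satisfies both. A finite half Moufang quadrangle is Moufang \cite{TPVM}, and a finite Moufang quadrangle is classical or dual classical \cite{FS,Tits}; see also \cite[\S5.7]{FGQ}. We use these results in the following form.

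\begin{theorem}[Fong--Seitz, Tits, Thas--Payne--Van Maldeghem]\label{thm_Moufang}
If $\cS$ satisfies $(\widehat M)$, then for some prime power $q$ it is isomorphic to $\mW(3,q)$, $\mQ(4,q)$, $\mQ^-(5,q)$, $\mH(3,q^2)$, $\mH(4,q^2)$ or the dual of $\mH(4,q^2)$.
\end{theorem}

The check that follows is the one made in \cite[\S2.1]{FT}.

\begin{corollary}\label{cor_list}
If $\cS$ satisfies $(\widehat M)$ and has a nontrivial symmetry, then it is isomorphic to $\mW(3,q)$, $\mH(3,q^2)$ or $\mH(4,q^2)$ for a prime power $q$.
\end{corollary}

\begin{proof}
The existence of a nontrivial symmetry about a point forces $s+t$ to divide $st(t+1)$, by the dual of \cite[8.1.2]{FGQ}. The quadrangle $\mQ^-(5,q)$ has order $(q,q^2)$ and the dual of $\mH(4,q^2)$ has order $(q^3,q^2)$. In both cases $q+1$ would divide $q^2+1$, which is false.

In $\mQ(4,q)$ with $q$ odd, let $a,p$ be noncollinear. The conic $\{a,p\}^\perp$ spans the polar plane of the projective line through $a$ and $p$, so $\{a,p\}^\pp=\{a,p\}$. By Lemma~\ref{lem_sym}(a) there is no nontrivial symmetry about $a$. For $q$ even we have $\mQ(4,q)\cong\mW(3,q)$ by \cite[3.2.1]{FGQ}.
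\end{proof}

\section{Outline of the proof}\label{sec_outline}

From now on we assume that $E(x)\neq\{\id\}$ for every point $x$. Our aim is the following theorem.

\begin{theorem}\label{thm_main}
The quadrangle $\cS$ satisfies $(\widehat M)$.
\end{theorem}

If $y$ is collinear with $x$, then $E(y)$ fixes $x$ and so acts on the pencil of $x$. We call $x$ \emph{balanced} if, for each line $\ell$ through $x$, the groups $E(y)$ with $y\in\ell\setminus\{x\}$ all induce the same permutation group on this pencil. This property yields a full set of root-elations, however small the groups $E(y)$ may be.

\begin{proposition}\label{prop_root}
If every point is balanced, then $\cS$ satisfies $(\widehat M)$.
\end{proposition}

\begin{proof}
Let $x,y$ be distinct points of a line $\ell$, and let $m\ne\ell$ be a line through $x$. Fix $z\in m\setminus\{x\}$ and a nontrivial $\sigma\in E(y)$.

Let $w\in\ell\setminus\{x\}$. Since $x$ is balanced, some $\sigma_w\in E(w)$ acts on the pencil of $x$ as $\sigma$ does. It is nontrivial, because $\sigma$ moves $m$. Since $y$ is balanced, some $\tau_w\in E(x)$ acts on the pencil of $y$ as $\sigma_w$ does; for $w=y$ we take $\tau_w=\id$. Put
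\[
u_w=\sigma_w\,\sigma^{-1}\,\tau_w^{-1}.
\]
All three factors fix $\ell$ pointwise. Moreover, $\tau_w$ is trivial on the pencil of $x$, and $\sigma$ is trivial on the pencil of $y$. Hence $u_w\in U(x,y)$.

As $\tau_w$ fixes $m$ pointwise, we have $z^{u_w}=z^{\sigma_w\sigma^{-1}}$. The $s$ symmetries $\sigma_w$ move $z$ and have distinct collinear centers. By Lemma~\ref{lem_sym}(b) the points $z^{\sigma_w}$ are pairwise distinct. So the points $z^{u_w}$ are all $s$ points of $m\setminus\{x\}$.
\end{proof}

It remains to show that every point is balanced. We call a point $x$ \emph{rich} if there are two distinct symmetries $\sigma,\theta$ with $x^\sigma=x^\theta\ne x$.

\begin{proposition}\label{prop_dich}
One of the following holds.
\begin{enumerate}
\item[(i)] Every point is rich.
\item[(ii)] Every group $E(a)$ has order $2$, and for any two noncollinear points $x,x'$ exactly one symmetry maps $x$ to $x'$.
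\end{enumerate}
\end{proposition}

\begin{proof}
Suppose that $x$ is not rich. By Lemma~\ref{lem_sym}(a), the number of symmetries moving $x$ is
\[
\sum_{a\notin x^\perp}\bigl(|E(a)|-1\bigr)\ \ge\ |\cP\setminus x^\perp|,
\]
and they map $x$ into $\cP\setminus x^\perp$. The images are pairwise distinct, so equality holds. Hence $|E(a)|=2$ for all $a\notin x^\perp$, and each $x'\notin x^\perp$ is the image of $x$ under exactly one symmetry.

In particular, no point outside $x^\perp$ is rich. If $y\in x^\perp\setminus\{x\}$, choose a point $x'$ off the line $xy$ which is collinear with a third point of that line. Then $x'$ is collinear with neither $x$ nor $y$. So $x'$ is not rich, and therefore neither is $y$. Thus the first paragraph applies to every point, and (ii) follows.
\end{proof}

Proposition~\ref{prop_rich} shows that every point is balanced in case (i), and Proposition~\ref{prop_inv} does the same in case (ii).

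\section{Proof of the main results: rich points}\label{sec_rich}

In this section $x$ is a fixed rich point, and $Y=x^\perp\setminus\{x\}$. Let $K$ be the group of automorphisms fixing every line through $x$. For such a line $\ell$, let $W(\ell)$ be the subgroup of $K$ fixing $\ell$ pointwise. Then
\[
W(\ell)\unlhd K\unlhd G_x,\qquad\text{and}\qquad E(y)\le G_x\ \text{ for } y\in Y .
\]
We shall prove that $K$ is transitive on each set $\ell\setminus\{x\}$.

\begin{lemma}\label{lem_g}
There is an element $g\in K$ whose set $T$ of fixed points in $Y$ meets each line through $x$ exactly once.
\end{lemma}

\begin{proof}
Take distinct symmetries $\sigma,\theta$, with centers $a,b$, such that $x^\sigma=x^\theta\ne x$. By Lemma~\ref{lem_sym}(b), $a$ and $b$ are noncollinear and $x\in\{a,b\}^\pp$. By \eqref{eq_hyp}, the set $T=\{a,b\}^\perp$ equals $\{x,a\}^\perp$, so it has one point on each line through $x$. The element $g=\sigma\theta^{-1}$ fixes $x$ and each point of $T$, and hence lies in $K$.

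Suppose that $g$ fixes $z\in Y$, so that $z^\sigma=z^\theta$. If $z^\sigma\neq z$, then Lemma~\ref{lem_sym}(b) puts $z$ on $\{a,b\}^\pp$, although $z$ is collinear with $x$ and distinct from it. So both $\sigma$ and $\theta$ fix $z$, and $z\in T$.
\end{proof}

We keep $g$ and $T$ for the rest of the section.

\begin{lemma}\label{lem_comm}
Let $y\in Y$ and $\ell=xy$. Let $\sigma\in E(y)$ be nontrivial, and let $k\in K$.
\begin{enumerate}
\item[(a)] If $y^k=y$, then $k$ commutes with $\sigma$.
\item[(b)] The commutator $[\sigma,k]$ lies in the center of $W(\ell)$.
\item[(c)] If $y^k\ne y$, then $[\sigma,k]$ has the same order as $\sigma$ and fixes no point of $Y\setminus\ell$.
\end{enumerate}
\end{lemma}

\begin{proof}
The element $[\sigma,k]=\sigma^{-1}\sigma^k$ lies in $K$, because $\sigma$ normalizes $K$. The center of $\sigma^k$ is the point $y^k\in\ell\setminus\{x\}$.

(a) Here $[\sigma,k]\in E(y)\cap K$, and this group is trivial by Lemma~\ref{lem_sym}(a).

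(b) Both $\sigma$ and $\sigma^k$ fix $\ell$ pointwise, and by (a) both centralize $W(\ell)$.

(c) The statement on orders follows from Lemma~\ref{lem_sym}(c). The symmetries $\sigma^{-1}$ and $(\sigma^k)^{-1}$ have distinct collinear centers and move every point of $Y\setminus\ell$. By Lemma~\ref{lem_sym}(b) they agree on no such point.
\end{proof}

\begin{lemma}\label{lem_prime}
The following hold.
\begin{enumerate}
\item[(a)] There is a prime $r$ such that $E(z)$ is an $r$-group for all $z\in Y$.
\item[(b)] Any two noncollinear points $y,z\in Y$ lie in the same orbit of $\la E(y),E(z)\ra$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $\ell$ be a line through $x$. Since $s\ge2$, there is a point $y\in\ell$ moved by $g$. Take $\sigma\in E(y)$ of prime order $r$, and put $v=[\sigma,g]$. By Lemma~\ref{lem_comm}, $v$ has order $r$ and lies in the abelian normal subgroup $Z(W(\ell))$ of $K$. Hence it lies in $O_r(K)$, the largest normal $r$-subgroup of $K$, which is normal in $G_x$.

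Let $z\in Y\setminus\ell$, and let $\tau\in E(z)$ be nontrivial. By Lemma~\ref{lem_comm}(c), $v$ moves $z$. By the same lemma, $\tau$ then has the same order as $[\tau,v]\in O_r(K)$. So $E(z)$ is an $r$-group for all $z\in Y\setminus\ell$. Now repeat the argument with another line through $x$ in place of $\ell$. The prime chosen is necessarily $r$ again, and this covers the points of $\ell\setminus\{x\}$.

(b) The group $\la E(y),E(z)\ra$ fixes $\{y,z\}^\perp$ pointwise, so the orbit $\Omega$ of $y$ is contained in $\{y,z\}^\pp$. By Lemma~\ref{lem_sym}(a), $E(y)$ acts freely on $\Omega\setminus\{y\}$, whence $|\Omega|\equiv1\pmod r$. If $z\notin\Omega$, then $E(z)$ acts freely on $\Omega$ and $r$ divides $|\Omega|$: a contradiction.
\end{proof}

\begin{lemma}\label{lem_coset}
If $z\in Y$ and $\tau\in E(z)$, then $T^\tau=T^w$ for some $w\in K$.
\end{lemma}

\begin{proof}
Put $m=xz$ and $W=W(m)$. A bar will denote the permutation induced on $Y$.

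We claim that no nontrivial element of $\overline W$ commutes with $\bar g$. Suppose that $w\in W$ and that $\bar w$ commutes with $\bar g$. Then $w$ stabilizes $T$. As $w$ fixes each line through $x$, it fixes $T$ pointwise. Let $\ell\ne m$ be a line through $x$, and let $c,d$ be the points of $T$ on $m$ and $\ell$ respectively. By Lemma~\ref{lem_prime}(b), some $h\in\la E(c),E(d)\ra$ maps $c$ to $d$. It fixes $x$, so it maps $m$ to $\ell$. By Lemma~\ref{lem_comm}(a) we have $w=w^h$, and so $w$ fixes $\ell$ pointwise. Since $\ell$ was arbitrary, $\bar w=\id$, as claimed.

Consequently $\bar g$ has $|\overline W|$ distinct conjugates under $\overline W$. They lie in the coset $\bar g\overline W$, because $g$ normalizes $W$, and therefore they fill this coset. By Lemma~\ref{lem_comm}(b) we have $g^\tau=g[\tau,g]^{-1}\in gW$. Hence $\bar g^{\bar\tau}=\bar g^{\bar w}$ for some $w\in W$. Comparing the sets of fixed points gives $T^\tau=T^w$.
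\end{proof}

\begin{proposition}\label{prop_rich}
A rich point is balanced.
\end{proposition}

\begin{proof}
Let $X=\bigcup_{k\in K}T^k$. For $\tau$ and $w$ as in Lemma~\ref{lem_coset} and $k\in K$, we have
\[
(T^k)^\tau=(T^\tau)^{k^\tau}=T^{wk^\tau}\subseteq X .
\]
So $X$ is invariant under $E(z)$ for all $z\in Y$. Each point of $Y$ is noncollinear with some point of $T$, and Lemma~\ref{lem_prime}(b) gives $X=Y$.

Now let $\ell$ be a line through $x$, and let $d$ be the point of $T$ on $\ell$. Since $X=Y$, every $y\in\ell\setminus\{x\}$ has the form $d^k$ with $k\in K$. Then $E(y)=E(d)^k$, and $k$ is trivial on the pencil of $x$. Thus $E(y)$ and $E(d)$ induce the same group on this pencil.
\end{proof}

\section{Proof of the main results: the involutory case}\label{sec_inv}

\begin{proposition}\label{prop_inv}
In case {\rm(ii)} of Proposition~\ref{prop_dich}, every point is balanced.
\end{proposition}

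\begin{proof}
Let $\ell$ and $m$ be distinct lines through a point $x$. There are exactly $s$ nontrivial symmetries with center in $\ell\setminus\{x\}$, and they all fix $\ell$. Let $\sigma$ be one of them, with center $y$, and put $m'=m^\sigma\ne m$. It suffices to show that all $s$ of them map $m$ to $m'$.

Fix $z\in m\setminus\{x\}$. Let $z'\in m'\setminus\{x\}$, and let $\theta$ be the symmetry mapping $z$ to $z'$. Its center $b$ lies on $\{z,z'\}^\pp$, while $x\in\{z,z'\}^\perp$. Hence $b\in x^\perp\setminus\{x\}$. It follows that $\theta$ fixes $x$ and maps $m$ to $m'$.

Suppose that $b\notin\ell$. Then $b$ and $y$ are noncollinear, and $\{b,y\}^\perp$ contains a point $x'$ not collinear with $x$. The element $\sigma\theta^{-1}$ fixes $x'$ and $m$, so it fixes the unique point $p$ of $m$ collinear with $x'$. As $p\ne x$, the point $p$ is not collinear with $y$. Thus $p^\theta=p^\sigma\ne p$ with $\theta\ne\sigma$, which contradicts the uniqueness in (ii).

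So $b\in\ell\setminus\{x\}$. The $s$ choices of $z'$ therefore give $s$ distinct nontrivial symmetries which have their centers in $\ell\setminus\{x\}$ and map $m$ to $m'$. This completes the proof.
\end{proof}

\section{The general Ealy problem and Ealy's conjecture}\label{sec_end}

\begin{proof}[Proof of Theorem~\ref{thm_main} and of the Second Main Result]
By Propositions~\ref{prop_dich}, \ref{prop_rich} and~\ref{prop_inv}, every point is balanced. By Proposition~\ref{prop_root}, $\cS$ satisfies $(\widehat M)$. Corollary~\ref{cor_list} now identifies $\cS$.
\end{proof}

\begin{proof}[Proof of the First Main Result]
By the Second Main Result, $\cS$ is one of the three quadrangles listed, so $t$ is $q$ or $q^3$. Let $x,y$ be distinct collinear points. By Lemma~\ref{lem_sym}(a), $E(x)$ acts freely on the $t$ lines through $y$ other than $xy$. Hence $r$ divides $t$, and $q$ is a power of $r$.
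\end{proof}

\end{document}
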